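\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ba}{\mathcal B_\alpha(S)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sampling and interpolation at the critical density for the Hankel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the density conditions of Abreu and Bandeira for functions whose Hankel transform is supported in a set $S$. We extend them to all orders $\alpha>-1$ and all sets of finite measure, and determine the bounded sets for which they are strict. When $S$ is a finite union of intervals, we replace the logarithmic error term by a BMO condition and prove that there is a sequence of both sampling and interpolation. Thus every such $S$ carries a Riesz basis of Bessel functions.
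\end{abstract}

\section{Introduction}

Let $PW_\Sigma$ be the space of functions in $L^2(\R)$ with spectrum in $\Sigma$. Landau \cite{L} showed that its sets of sampling have density at least $m(\Sigma)/2\pi$, and its sets of interpolation at most that density. What happens at the critical value depends on $\Sigma$. A finite union of intervals has a Riesz basis of exponentials \cite{KN}. Other sets have none \cite{KNO,OC,Wan}, and then Landau's inequalities are strict for frames and Riesz sequences \cite{EV}.

We address the corresponding questions for Bessel functions. Throughout, $\alpha>-1$, the set $S\subset(0,\infty)$ has finite positive measure $m(S)$, and $\Sigma=S\cup(-S)$. Put $e_\lambda(s)=(\lambda s)^{1/2}J_\alpha(\lambda s)$. The Hankel transform
\[
H_\alpha f(x)=\int_0^\infty f(s)e_x(s)\,ds
\]
is a unitary involution of $L^2(0,\infty)$, and we write $\Ba=H_\alpha L^2(S)$.

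A set $\Lambda\subset(0,\infty)$ is of \emph{sampling} for $\Ba$ if $\|f\|^2\le C\sum_\Lambda|f(\lambda)|^2$ on this space. It is of \emph{interpolation} if every element of $\ell^2(\Lambda)$ is the restriction of a function in the space. Equivalently \cite[Chapter 4]{Y}, for finite sums,
\begin{equation}\label{riesz}
\sum|c_\lambda|^2\le C\Big\|\sum c_\lambda e_\lambda\Big\|^2_{L^2(S)}.
\end{equation}
A separated set with both properties is \emph{complete interpolating}. We use the same terms for $PW_\Sigma$.

\begin{definition}
The lower and upper densities of $\Lambda\subset(0,\infty)$ are
\[
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{a\ge0}\frac{\#(\Lambda\cap[a,a+r])}r,\qquad
D^+(\Lambda)=\limsup_{r\to\infty}\sup_{a\ge0}\frac{\#(\Lambda\cap[a,a+r])}r.
\]
Its discrepancy is $d_\Lambda(x)=\#(\Lambda\cap(0,x])-m(S)x/\pi$. We denote by $\BMO_o$ the space of functions on $(0,\infty)$ whose odd extension is in $\BMO(\R)$.
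\end{definition}

We prove three theorems.

\begin{theorem}\label{T1}
\textup{(i)} A separated set of sampling for $\Ba$ satisfies $D^-(\Lambda)\ge m(S)/\pi$. A set of interpolation is separated and satisfies $D^+(\Lambda)\le m(S)/\pi$.

\textup{(ii)} For bounded $S$ the following are equivalent: some separated set of sampling has $D^-(\Lambda)=m(S)/\pi$; some set of interpolation has $D^+(\Lambda)=m(S)/\pi$; the space $L^2(\Sigma)$ has a Riesz basis of exponentials with real frequencies.

\textup{(iii)} There is an open set $S\subset(1,2)$ for which both inequalities in \textup{(i)} are strict, for all $\alpha$ and $\Lambda$.
\end{theorem}

\begin{theorem}\label{T2}
Let $S$ be a finite union of intervals and let $\Lambda$ be separated. If $\Lambda$ is of sampling (respectively, of interpolation) for $\Ba$, then $d_\Lambda$ is the sum of a function in $\BMO_o$ and a nondecreasing (respectively, nonincreasing) function. If it is both, then $d_\Lambda\in\BMO_o$.
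\end{theorem}

\begin{theorem}\label{T3}
Let $S$ be a finite union of intervals. Then $\Ba$ has a complete interpolating sequence $\Lambda$. That is, $\{(\lambda s)^{1/2}J_\alpha(\lambda s)\}_{\lambda\in\Lambda}$ is a Riesz basis of $L^2(S)$.
\end{theorem}

Abreu and Bandeira \cite{AB} proved Theorem \ref{T1}(i) for $\alpha>-1/2$, with $S$ bounded in the case of interpolation. For finite unions of intervals they also bounded by $O(\log r)$ the number of points that a set of sampling can lack in an interval of length $r$. Theorem \ref{T2} says more. By the John--Nirenberg inequality, for every interval $I\subset(0,\infty)$ and $t>0$,
\[
m\big\{(x,y)\in I^2:\ x<y,\ d_\Lambda(y)-d_\Lambda(x)\le-t\big\}\le Ce^{-ct}m(I)^2 .
\]
So the deficit is bounded on average. The logarithmic bound follows by taking $x,y$ within distance one of the ends of $I$. Moreover $d_\Lambda$ cannot tend to $-\infty$, however slowly. The same holds for the excess of a set of interpolation. A remark at the end shows that $\BMO_o$ is the right class.

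Theorem \ref{T3} is classical for $S=(0,1)$, where the zeros of $J_\alpha$ will do; for that set and $\alpha\ge-1/2$ a criterion is given in \cite{VKS}. As pointed out in \cite{AB}, no such sequence was known in the general situation, even for one interval away from the origin. The abstract theorems of \cite{FGHKR,MR} give the non-strict density inequalities under localization hypotheses, and those of \cite{BV1,BV2} give frames and Riesz sequences with density near the critical one. They do not decide what happens at the critical density.

The main obstacle in Theorem \ref{T3} is the reflection at the origin. It is not a compact perturbation, and it can ruin the positive half of a complete interpolating sequence for $PW_\Sigma$. We show that for a stationary random sequence its effect is governed by the eigenvalues of one finite matrix. We then move these eigenvalues to a safe position by displacing a small random fraction of the points.

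Several ideas are borrowed. Our starting point for Theorem \ref{T3} is the theorem of Kozma and Nitzan \cite{KN}. The passage to a stationary Hilbert space (Lemma \ref{stat}) and the boundary crossing behind Theorem \ref{T1}(iii) are adapted from Ortega-Cerd\`a \cite{OC}. The use of the Mellin transform at the jumps of a symbol is classical for Toeplitz and Hankel operators. The necessary conditions in Theorem \ref{T1} are transferred, by Beurling's weak limits, from the Fourier results of \cite{L,NO,EV}. For the Fourier transform and a single interval, the role of BMO was found by Hru\v s\v c\"ev, Nikol'skii and Pavlov \cite{HNP}, and Ortega-Cerd\`a and Seip \cite{OS} deduced Landau's estimate from it. We use the method of \cite{HNP} in vector form, as in \cite{AI}.

Section 2 compares the Hankel and Fourier transforms modulo compact operators. Section 3, the core of the paper, introduces the matrix and studies its eigenvalues. Section 4 links them to sampling and interpolation, and Section 5 estimates the discrepancy. The theorems are proved in Section 6.

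\section{Bessel functions and their reflection structure}

Facts on Bessel functions are taken from \cite{W}. Put $j(x)=x^{1/2}J_\alpha(x)$ and $\mathcal L=-d^2/dx^2+(\alpha^2-\frac14)x^{-2}$, so that $\mathcal Le_\lambda=\lambda^2e_\lambda$. With $\theta=(2\alpha+1)\pi/4$,
\begin{equation}\label{asym}
j(x)=\sqrt{2/\pi}\,\cos(x-\theta)+\rho(x),\qquad \rho\in L^2(0,\infty).
\end{equation}
The reproducing kernels of $\Ba$ and $PW_\Sigma$ are $w(x,y)=\langle e_x,e_y\rangle_{L^2(S)}$ and $\kappa(x-y)$, where $\kappa(x)=\frac1{2\pi}\int_\Sigma e^{isx}ds$. By (\ref{asym}) and the Riemann--Lebesgue lemma,
\begin{equation}\label{kernel}
\begin{aligned}
w(x,y)-\kappa(x-y)&\to0&&\text{as }\min(x,y)\to\infty,\\
w(x,y)&\to0&&\text{as }y\to\infty,\text{ locally uniformly in }x>0.
\end{aligned}
\end{equation}

Until the end of Section 5, $S$ is bounded, say $\overline S\subset[0,M)$. Let $h(D)$ be the multiplier with $h(D)e^{isx}=h(s)e^{isx}$. Write $P=\chi_\Sigma(D)$ and $Rg(x)=g(-x)$, and let $\chi_\pm$ be the indicators of the half-lines. We regard $L^2(0,\infty)$ as a subspace of $L^2(\R)$ and extend operators on it by zero. Put $h_\alpha=H_\alpha hH_\alpha$, and let $B_S$ be the projection onto $\Ba$.

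We write $A\equiv B$ when $A-B$ is compact, and $f_n\approx g_n$ when $\|f_n-g_n\|\to0$. Recall that $h(D)\chi_+\equiv\chi_+h(D)$ for $h\in\mathbb C+C_0(\R)$, since the commutator is Hilbert--Schmidt for $h\in C_c^\infty$.

Suppose that $\chi_\Sigma$ is a.e.\ constant on some interval $(-2\delta_0,2\delta_0)$. We then fix a continuous unimodular function $u$, equal to $1$ near infinity, with
\[
u(-s)=\overline{u(s)},\qquad u(s)=e^{-2i\theta\sgn s}\quad(\delta_0\le|s|\le M).
\]
The twisted reflection $U=u(D)R$ satisfies $U^2=I$, $UP=PU$ and $U\chi_\pm\equiv\chi_\mp U$.

\begin{lemma}\label{structure}
If $h\in C_0(\R)$ is even, then $h_\alpha\equiv\chi_+h(D)\chi_+$. If $\chi_\Sigma$ is a.e.\ constant near $0$, then
\begin{equation}\label{BS}
B_S\equiv\chi_+P(I+U)\chi_+ .
\end{equation}
In that case, for every weakly null sequence $g_n$ in $L^2(\R)$,
\begin{equation}\label{far}
\chi_-g_n\to0\ \text{ and }\ \chi_-Pg_n\to0\quad\Longrightarrow\quad B_Sg_n\approx Pg_n .
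\end{equation}
\end{lemma}

\begin{proof}
Both sides of the first relation are $*$-homomorphisms modulo compact operators. By Stone--Weierstrass it suffices to take $h=e^{-s^2/2}$. By Weber's second exponential integral, the difference then has kernel
\[
(2\pi)^{-1/2}e^{-(x-y)^2/2}\,\psi(xy),\qquad \psi(t)=\sqrt{2\pi t}\,e^{-t}I_\alpha(t)-1 .
\]
In the variables $x-y$ and $t=xy$, its squared $L^2$ norm is at most $C\int_0^\infty\psi(t)^2(1+|\log t|)\,dt$. This is finite, because $\psi=O(1/t)$ at infinity and $\psi^2=O(1+t^{2\alpha+1})$ at zero.

Next let $h$ be even, bounded and supported in $\delta_0\le|s|\le M$. The function $\rho(xs)$ is square integrable on $(0,\infty)\times(\delta_0,M)$. So, up to a compact operator, $h_\alpha$ has kernel
\[
\frac1\pi\int_0^\infty h(s)\big[\cos((x-y)s)+\cos((x+y)s-2\theta)\big]ds,
\]
which is that of $\chi_+h(D)(I+U)\chi_+$. Now $\chi_\Sigma$ is the sum of such an $h$ and an even $\eta\in C_c(\R)$, and $\chi_+\eta(D)U\chi_+\equiv0$. This proves (\ref{BS}). Finally, (\ref{far}) follows from $\chi_+PU\equiv U\chi_-P$.
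\end{proof}

Fix a real even $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-2M,2M]$. For separated $\Gamma\subset\R$ put $V_\Gamma g=(\zeta(D)g)|_\Gamma$. This operator from $L^2(\R)$ to $\ell^2(\Gamma)$ has a rapidly decreasing kernel. Hence it is bounded, and $V_\Gamma\chi_\mp\equiv0$ if $\Gamma\subset\pm[0,\infty)$. We also need the elementary inequality
\begin{equation}\label{sob}
\sum_{\gamma\in\Gamma\cap I}|g(\gamma)|^2\le C\|g\|_{L^2(I)}\|g\|_{H^1(I)}
\end{equation}
for intervals of length at least one. Here $H^1$ is the Sobolev space and $C$ depends only on the separation.

\begin{lemma}\label{restr}
On $\Ba$ we have $\|f\|_{H^1(1,\infty)}\le C\|f\|$. If $\Lambda\subset(0,\infty)$ is separated, the restriction $f\mapsto f|_\Lambda$ is bounded on $\Ba$ and differs there from $V_\Lambda$ by a compact operator.
\end{lemma}

\begin{proof}
Since $\mathcal Lf=H_\alpha(s^2H_\alpha f)$, the norms of $f''$, and hence of $f'$, in $L^2(1,\infty)$ are at most $C\|f\|$. By Lemma \ref{structure}, the map $f\mapsto\chi_+(f-\zeta(D)f)$ is compact on $\Ba$. Apply (\ref{sob}) to this function on $(1,\infty)$. The points of $\Lambda\cap(0,1]$ contribute an operator of finite rank.
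\end{proof}

A \emph{singular sequence} of an operator $T$ is a weakly null sequence of unit vectors with $Tf_n\to0$. There is none exactly when $T$ has closed range and finite dimensional kernel. Since reproducing kernels span a dense subspace, we have the following for a bounded restriction operator $T$ on $\Ba$ or $PW_\Sigma$.
\begin{itemize}
\item[(F)] If $T$ has no singular sequence, adding finitely many points gives a set of sampling. If $T^*$ has none, deleting finitely many points gives a set of interpolation. If neither has one, deleting and then adding finitely many points gives a complete interpolating sequence.
\end{itemize}

\section{The eigenvalue problem at the endpoints}

\subsection{Stationary sequences}

A \emph{model} consists of an ergodic measure preserving flow $(\tau_x)_{x\in\R}$ on a standard probability space $\Omega$, and a random set $\Gamma$ with $\Gamma_{\tau_x\omega}=\Gamma_\omega-x$ which is complete interpolating for $PW_\Sigma$, with nonrandom bounds and separation. If $PW_\Sigma$ has a complete interpolating sequence, then a model exists. Indeed, the weak limits of its translates form a compact metrizable space of such sequences with common bounds \cite[Section 3]{EV}, and this space carries an ergodic invariant measure.

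Identify $F\in\cH=L^2(\Omega)$ with the process $F(x)=F(\tau_x\omega)$. The spectral theorem for the flow defines $h(D)$ on $\cH$ for bounded Borel $h$. For $h\in C_c^\infty$ it acts on paths by convolution. Put $\cH(X)=\chi_X(D)\cH$. Let $\cK$ be the Hilbert space of random sequences $q$ on $\Gamma$ with
\[
q_{\tau_x\omega}(\gamma-x)=q_\omega(\gamma),\qquad \|q\|^2=\E\sum_{\gamma\in\Gamma\cap[0,1]}|q(\gamma)|^2<\infty .
\]
Acting on paths, $V=V_\Gamma$ and $V^*$ give bounded operators between $\cH$ and $\cK$. Let $K$ be a product of the operators $V$, $V^*$ and $h(D)$ with $h\in C_c^\infty$. Its kernel has a nonrandom bound $C(1+|x-y|)^{-3}$. So Cauchy--Schwarz gives, for $F$ in $\cH$ or $\cK$ as appropriate,
\begin{equation}\label{comm}
\sup_{r>0}\ \E\big\|K\chi_{[0,r]}F-\chi_{[0,r]}KF\big\|^2<\infty,
\end{equation}
where the norm is that of $L^2(\R)$ or $\ell^2(\Gamma)$. On the other hand $\E\|\chi_{[0,r]}F\|^2=r\|F\|^2$. Letting $r\to\infty$, we see that adjoint relations and inequalities between such operators pass from $L^2(\R)$ and $\ell^2(\Gamma)$ to $\cH$ and $\cK$.

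\begin{lemma}\label{stat}
Let $\phi_n$ be smooth probability densities supported in $[-M,M]$, and put $h_n(s)=\int\chi_\Sigma(s+t)\phi_n(t)\,dt$. If $h_n(D)\to\chi_X(D)$ strongly on $\cH$, then $V:\cH(X)\to\cK$ is an isomorphism. Its inverse is bounded in terms of the bounds and the separation of $\Gamma$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is complete interpolating for $PW_{\Sigma-t}$ with the same bounds. Thus, with $P_t=\chi_{\Sigma-t}(D)$ and $|t|\le M$, we have
\[
VP_tV^*\ge cI\ \text{ on }\ell^2(\Gamma),\qquad V^*V+I-P_t\ge cI\ \text{ on }L^2(\R).
\]
Integrate against $\phi_n$, pass to $\cK$ and $\cH$, and let $n\to\infty$. The same inequalities result, with $\chi_X(D)$ in place of $P_t$. The first says that $V$ maps $\cH(X)$ onto $\cK$, and the second that it is bounded below there.
\end{proof}

\subsection{The endpoint matrix}

In the rest of this section and in Sections 4 and 5, $S$ is a finite union of intervals, and we replace $\Sigma$ by the interior of its closure. Let $a_1,\dots,a_N$ be the left endpoints of $\Sigma$. Its right endpoints are $-a_1,\dots,-a_N$.

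We now require that a model come with unimodular eigenfunctions $E_c$, $c\in\partial\Sigma$, such that $E_c(x)=e^{icx}E_c(0)$, $E_{-c}=\overline{E_c}$, and
\begin{equation}\label{supp}
(1,\dots,1)\text{ lies in the support of the law of }(E_c(0))_{c\in\partial\Sigma}.
\end{equation}
Such models exist. By \cite{KN}, $PW_\Sigma$ has a complete interpolating sequence. Take an ergodic measure on the product of its space of weak limits with the torus $\mathbb T^N$, rotated with velocity $(a_1,\dots,a_N)$, and multiply the coordinates of the torus by suitable constants.

By ergodicity $\cH(\{c\})=\mathbb CE_c$. Lemma \ref{stat}, with $\phi_n$ supported in $(-1/n,0)$, shows that $V$ is an isomorphism from $\cH'=\cH(\Sigma\cup\{-a_1,\dots,-a_N\})$ onto $\cK$. Hence the kernel of $V$ in $\cH(\overline\Sigma)$ has a unique basis of the form
\begin{equation}\label{p}
p_k\in E_{a_k}+\sum_lG_{lk}E_{-a_l}+\cH(\Sigma),\qquad k=1,\dots,N.
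\end{equation}
We call $G=(G_{lk})$ the \emph{endpoint matrix} of the model. Since $\overline{p_k}$ is in the same kernel, $G\overline G=I$. There are also unique $q_1,\dots,q_N\in\cK$ with
\begin{equation}\label{q}
\langle VF,q_l\rangle=\langle F,E_{-a_l}\rangle-\sum_kG_{lk}\langle F,E_{a_k}\rangle,\qquad F\in\cH(\overline\Sigma),
\end{equation}
because the right side vanishes on the kernel. They are linearly independent.

Put $\Delta=\diag(u(a_1),\dots,u(a_N))$. The key step is the following.

\begin{proposition}\label{generic}
No nonzero complex polynomial in $N^2$ variables vanishes at the endpoint matrices of all models. Consequently, there is a model for which $\Delta G$ has no eigenvalue on the imaginary axis.
\end{proposition}

\subsubsection{A preparation lemma}

Fix a model. Let $\ell_\gamma\in PW_\Sigma$ be equal to $1$ at $\gamma$ and to $0$ on the rest of $\Gamma$. These functions form a Riesz basis, so $\sum_\gamma|\ell_\gamma(x)|^2\le C$ and $|\ell_\gamma'|\le C$. Take a real $s$ so small that $|\ell_\gamma(\gamma+s)|\ge1/2$, and that moving any subset of $\Gamma$ by $s$ leaves it complete interpolating with uniform bounds. This is possible because such a move changes $V$ by $O(|s|)$ in norm. Put
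\[
\psi_k(\gamma)=p_k(\gamma+s)/\ell_\gamma(\gamma+s).
\]

\begin{lemma}\label{move}
Let $Z\subset\Gamma$ be a random subset with $\chi_Z\in\cK$, on which the $\psi_k$ are bounded by a constant. Move each point of $Z$ by $s$, independently, with probability $\epsilon$. This gives a model whose endpoint matrix satisfies
\[
G^\epsilon_{lk}=G_{lk}-\epsilon\langle\chi_Z\psi_k,q_l\rangle+o(\epsilon),\qquad\epsilon\to0.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Enlarge $\Omega$ by attaching independent marks, uniform in $(0,1)$, to the points of $\Gamma$. The flow remains ergodic, since marks in disjoint windows are conditionally independent. The objects $E_c,p_k,q_l,G$ do not change. Let $\xi_\gamma=1$ if $\gamma\in Z$ and its mark is less than $\epsilon$, and $\xi_\gamma=0$ otherwise. The new set is $\{\gamma+s\xi_\gamma\}$. We index it by $\Gamma$, which preserves the norm of $\cK$ because the displacements are bounded. Its sampling operator is
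\[
V_\epsilon=V+\xi\,(V^{s}-V),\qquad V^sF(\gamma)=(\zeta(D)F)(\gamma+s).
\]
Multiplication by $\xi$ tends strongly to $0$ on $\cK$, so $V_\epsilon^*\to V^*$ strongly. The new vectors in (\ref{q}) are $q_l^\epsilon=((V_\epsilon|_{\cH'})^*)^{-1}E_{-a_l}$. The inverses are uniformly bounded by Lemma \ref{stat}. Therefore
\begin{equation}\label{qconv}
q_l^\epsilon\to q_l,\qquad \xi q_l^\epsilon\to0 .
\end{equation}

\textbf{Step 2.} Consider the stationary process
\[
F=\sum_{\gamma\in Z}(\xi_\gamma-\epsilon)\psi_k(\gamma)\ell_\gamma .
\]
Conditionally on the original $\omega$ the terms are orthogonal, so the series converges in mean square, boundedly in $x$. In particular $\zeta(D)$ may be applied termwise. By stationarity,
\[
\E F(x)\overline{F(0)}=\epsilon(1-\epsilon)\,\E\sum_{\gamma\in Z\cap[0,1]}|\psi_k(\gamma)|^2\int_\R\ell_\gamma(x+y)\overline{\ell_\gamma(y)}\,dy .
\]
Thus the spectral measure of $F$ is absolutely continuous and carried by $\Sigma$, that is, $F\in\cH(\Sigma)$. Evaluating at the moved and unmoved points, we find
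\[
V_\epsilon(p_k-F)=\epsilon\chi_Z\psi_k+\xi z,
\]
where
\[
z(\gamma)=\epsilon\psi_k(\gamma)\big(\ell_\gamma(\gamma+s)-1\big)-\sum_{\gamma'\in Z\setminus\{\gamma\}}(\xi_{\gamma'}-\epsilon)\psi_k(\gamma')\ell_{\gamma'}(\gamma+s).
\]
For $\gamma\in Z$, the variable $z(\gamma)$ is conditionally independent of $\xi_\gamma$ and has conditional mean square $O(\epsilon)$. Hence $\|\xi z\|=O(\epsilon)$. By (\ref{q}) for the new model, and by (\ref{qconv}),
\begin{align*}
G_{lk}-G_{lk}^\epsilon&=\langle V_\epsilon(p_k-F),q_l^\epsilon\rangle
=\epsilon\langle\chi_Z\psi_k,q^\epsilon_l\rangle+\langle\xi z,\xi q_l^\epsilon\rangle\\
&=\epsilon\langle\chi_Z\psi_k,q_l\rangle+o(\epsilon).\qedhere
\end{align*}
\end{proof}

\subsubsection{Proof of Proposition \ref{generic}}

\begin{proof}
Suppose that $\Phi$ is a nonzero polynomial of least degree vanishing at all endpoint matrices. Fix a model and put $L_{lk}=\partial_{lk}\Phi(G)$. Lemma \ref{move} gives $\sum L_{lk}\langle\chi_Z\psi_k,q_l\rangle=0$ for every admissible $Z$. Hence, almost surely,
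\[
\sum_k\Big(\sum_lL_{lk}\overline{q_l(\gamma)}\Big)p_k(\gamma+s)=0
\]
for all $\gamma\in\Gamma$ and all small rational $s$. The paths of $p_k=\zeta(D)p_k$ are entire, so this holds for all $s$. They are also almost surely linearly independent: by the ergodic theorem, the mean of $p_k\overline{E_{a_l}}$ over $[0,r]$ tends to $\delta_{kl}$. Thus $\sum_lL_{lk}\overline{q_l}=0$ for each $k$, and so $L=0$.

All partial derivatives of $\Phi$ therefore vanish at all endpoint matrices. By minimality they are zero, and $\Phi$ is a nonzero constant. This is absurd, since models exist.

Now choose a model with $\det(I+\Delta G\otimes\Delta G)\ne0$. The matrix $W=\Delta G$ is invertible, and $\overline W=(G\Delta)^{-1}$ is similar to $W^{-1}$. So if $\mu$ is an eigenvalue of $W$, then so is $1/\overline\mu$, and $\mu/\overline\mu$ is an eigenvalue of $W\otimes W$. Hence $\mu/\overline\mu\ne-1$.
\end{proof}

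\section{From the eigenvalue problem to sampling and interpolation}

We measure the amplitude of a function at an endpoint frequency by Hardy's operator $\cC g(x)=x^{-1}\int_0^xg=\int_0^1g(tx)\,dt$. It is bounded on $L^2(\R)$ and commutes with $R$, with $\chi_\pm$ and with the Riesz projections $\Pi_\pm=\chi_\pm(D)$. Put
\[
A_cg=\cC\big(e^{-ic\,\cdot}\zeta(D)g\big),\qquad \mathbf A=(A_{a_k})_{k=1}^N,\qquad\mathbf A'=(A_{-a_k})_{k=1}^N .
\]
The squared Hilbert--Schmidt norm of $A_ch(D)$ is $\int|\zeta h|^2|s-c|^{-1}ds$. So this operator is compact when $h$ is bounded and vanishes near $c$. Together with $A_cR=RA_{-c}$, this gives
\begin{equation}\label{rules}
A_c\chi_+\equiv\chi_+A_c,\qquad \mathbf AP\equiv\Pi_+\mathbf A,\qquad R\mathbf AU\equiv\Delta\mathbf A'.
\end{equation}

\begin{lemma}\label{mellin}
\textup{(a)} If a matrix $W$ has no eigenvalue on the imaginary axis, then $\|v\|\le C\|\chi_+(Rv-Wv)\|$ for $v$ in either of the spaces $\Pi_\pm L^2(\R;\mathbb C^N)$.

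\textup{(b)} If $f_n\in L^2(0,\infty)$ is weakly null and $A_cf_n\to0$ for all $c\in\partial\Sigma$, then $\chi_-Pf_n\to0$.
\end{lemma}

\begin{proof}
Expand functions on $(0,\infty)$ in the powers $x^{-1/2+it}$ by the Mellin transform. If $v=\Pi_\pm v$, analytic continuation through the upper or lower half-plane shows that the transform of $\chi_+Rv$ is $\mp ie^{\mp\pi t}$ times that of $\chi_+v$. Since $|(iy-W)z|\ge c(1+|y|)|z|$ for real $y$ and $z\in\mathbb C^N$, (a) follows from Plancherel's theorem.

For (b), put $g_n=\chi_+\zeta(D)f_n$, so that $Pf_n\approx Pg_n$. For $x>0$,
\[
Pg_n(-x)=\sum_{c\in\partial\Sigma}\pm\frac{e^{-icx}}{2\pi i}\int_0^\infty\frac{e^{-icy}g_n(y)}{x+y}\,dy .
\]
The kernel $(x+y)^{-1}$ has Mellin multiplier $\pi/\cosh\pi t$, while $\cC$ has multiplier $(\frac12+it)^{-1}$. Hence $\|\chi_-Pg_n\|\le C\sum_c\|A_cf_n\|$.
\end{proof}

Fix a model, and put
\[
\Lambda=\Gamma\cap(0,\infty),\qquad\widetilde G_{lk}=E_{-a_l}(0)\,G_{lk}\,\overline{E_{a_k}(0)}.
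\]
The next lemma shows that $\Lambda$ imposes a boundary condition on the amplitudes.

\begin{lemma}\label{bc}
Almost surely, the following hold for all weakly null sequences $g_n\in L^2(\R)$ and $c_n\in\ell^2(\Lambda)$.

\textup{(a)} If $Pg_n\approx g_n$ and $V_\Lambda g_n\to0$, then $\chi_+(\mathbf A'-\widetilde G\mathbf A)g_n\to0$.

\textup{(b)} If $Pg_n\to0$ and $\chi_+g_n\approx V_\Lambda^*c_n$, then $\chi_+(\mathbf A+\widetilde G^*\mathbf A')g_n\to0$.
\end{lemma}

\begin{proof}
For $F\in\cH$ define a random operator from $L^2(\R)$ to $L^2(1,\infty)$ by
\[
\cC_Fg(x)=x^{-1}\langle g,\chi_{[0,x]}F\rangle .
\]
For $F\in\cK$ use the same formula on $\ell^2(\Gamma)$. If $\|\chi_{[0,x]}F\|^2\le Bx$ for all $x$, Cauchy--Schwarz with the weight $y^{1/2}$ gives
\[
|\langle g,\chi_{[0,x]}F\rangle|^2\le2Bx^{1/2}\int_0^x|g(y)|^2y^{1/2}dy,
\]
and likewise for sums. Then $\|\cC_F\|\le2\sqrt B$. Removing a bounded part of the path of $F$ changes $\cC_F$ by a Hilbert--Schmidt operator. So, by the ergodic theorem, $\cC_F$ is almost surely bounded, with essential norm at most $2\|F\|$.

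By (\ref{comm}), the squared Hilbert--Schmidt norm of $\cC_FK^*-\cC_{KF}$ has finite expectation. Thus, almost surely,
\begin{equation}\label{inter}
\cC_FK^*\equiv\cC_{KF}.
\end{equation}
If $X$ is open, each $F\in\cH(X)$ is a limit of vectors $h_n(D)F$ with $h_n\in C_c^\infty(X)$. From (\ref{inter}) and the bound on the essential norm we obtain, almost surely,
\begin{equation}\label{kill}
\cC_FP\equiv0\ \text{ if }F\in\cH(\R\setminus\overline\Sigma),\qquad
\cC_F(I-P)\equiv0\ \text{ if }F\in\cH(\Sigma).
\end{equation}
Also $\cC_{E_c}\equiv\cC_{E_c}\zeta(D)\equiv\overline{E_c(0)}\chi_+A_c$, because $\chi_{(0,1)}A_c$ is compact. We use these relations for finitely many $F$ only.

In case (a), $\cC_{V^*q_l}g_n\approx\cC_{q_l}Vg_n\to0$. By (\ref{q}),
\[
V^*q_l\in E_{-a_l}-\sum_k\overline{G_{lk}}E_{a_k}+\cH(\R\setminus\overline\Sigma),
\]
and (\ref{kill}) gives the claim. In case (b), $\cC_{p_k}g_n\approx\cC_{p_k}V^*c_n\to0$, by (\ref{inter}) and $Vp_k=0$. The claim follows from (\ref{p}) and (\ref{kill}).
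\end{proof}

\begin{proposition}\label{fredholm}
If $\Delta G$ has no eigenvalue on the imaginary axis, then with positive probability the restriction operator $\Ba\to\ell^2(\Lambda)$ is Fredholm.
\end{proposition}

\begin{proof}
By (\ref{supp}), with positive probability Lemma \ref{bc} applies and $W=\Delta\widetilde G$ has no eigenvalue on the imaginary axis. Fix such an outcome. By Lemma \ref{restr} we must exclude two cases:
\begin{itemize}
\item[(a)] there are weakly null unit vectors $f_n=B_Sf_n$ with $V_\Lambda f_n\to0$;
\item[(b)] there are weakly null unit vectors $c_n\in\ell^2(\Lambda)$ with $B_Sf_n\to0$, where $f_n=\chi_+V_\Lambda^*c_n\approx V_\Lambda^*c_n$.
\end{itemize}
In both cases put $g_n=(I+U)f_n$ and $v_n=\mathbf Ag_n$. Then $Ug_n=g_n$ and $\chi_+g_n\approx f_n$, and (\ref{BS}) gives $\chi_+Pg_n\approx B_Sf_n$. Applying $U$ to cover the negative half-line, we get $Pg_n\approx g_n$ in case (a) and $Pg_n\to0$ in case (b). By (\ref{rules}), $Rv_n\approx\Delta\mathbf A'g_n$. Together with Lemma \ref{bc} and (\ref{rules}), this yields
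\begin{align*}
v_n&\approx\Pi_+v_n,&\chi_+(Rv_n-Wv_n)&\to0&&\text{in case (a)},\\
v_n&\approx\Pi_-v_n,&\chi_+(Rv_n+(W^*)^{-1}v_n)&\to0&&\text{in case (b)}.
\end{align*}
Lemma \ref{mellin}(a) shows that $v_n\to0$, and then $\mathbf A'g_n\to0$ as well. So $A_cf_n\approx\chi_+A_cg_n\to0$ for all $c\in\partial\Sigma$. By Lemma \ref{mellin}(b) and (\ref{far}), $Pf_n\approx B_Sf_n$.

In case (a) it follows that $\|Pf_n\|\to1$ and $V_\Gamma Pf_n\approx V_\Gamma f_n\to0$. In case (b) it follows that $PV_\Gamma^*c_n\to0$. Both are impossible, since $\Gamma$ is complete interpolating for $PW_\Sigma$.
\end{proof}

\section{Estimation of the discrepancy}

We first treat the Fourier case, where the symmetry of $\Sigma$ plays no role. Let $n_\Gamma$ be the counting function of $\Gamma$, so that $n_\Gamma(y)-n_\Gamma(x)=\#(\Gamma\cap(x,y])$. In this section the upper sign refers to sampling and the lower sign to interpolation.

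\begin{proposition}\label{bmo}
If a separated set $\Gamma\subset\R$ is of sampling or of interpolation for $PW_\Sigma$, then $\pm(n_\Gamma(x)-m(\Sigma)x/2\pi)$ is the sum of a nondecreasing function and a function in $\BMO(\R)$.
\end{proposition}

\begin{proof}
We use the Hardy space $H^2=H^2(\mathbb C_+;\mathbb C^N)$; see \cite{HNP,P} for the standard theorems quoted. Let $(a_k,a_k+s_k)$ be the components of $\Sigma$. Put $\Theta=\diag(e^{is_kz})$ and $K_\Theta=H^2\ominus\Theta H^2$. The map $F\mapsto\sum_ke^{ia_kx}F_k(x+i)$ is an isomorphism of $K_\Theta$ onto $PW_\Sigma$. It turns restriction to $\Gamma$ into
\[
TF(\gamma)=\sum_ke^{ia_k\gamma}F_k(\gamma+i).
\]
As $\Gamma+i$ is a Carleson sequence, $T$ maps $H^2$ boundedly onto $\ell^2(\Gamma)$.

Let $\beta$ be the Blaschke product with zeros $\Gamma+i$. The kernel of $T$ is an invariant subspace containing $\beta H^2$. By the Beurling--Lax theorem it equals $BH^2$, where $B$ and $\beta B^{-1}$ are inner $N\times N$ matrix functions. At each $\gamma+i$ the matrix $B$ has rank $N-1$ and $B^{-1}$ has a simple pole, so $\det B$ has a simple zero. Since $\det B$ divides $\beta^N$, it is a constant multiple of $\beta$. By separation, $|\beta|\ge c$ for $0<\operatorname{Im}z<1/2$. So $B$ extends by reflection to a bounded analytic function in a strip around $\R$, and it is uniformly continuous on $\R$.

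Sampling means that the projection of $BH^2$ to $K_\Theta$ has norm less than one. Interpolation means the same for the projection of $\Theta H^2$ to $H^2\ominus BH^2$. These are the norms of the Hankel operators with the unitary symbols $Y=(\Theta^*B)^{\pm1}$. By the Nehari--Page theorem, $\|Y-\Psi\|_\infty<1$ for some matrix function $\Psi\in H^\infty$. As $Y$ is uniformly continuous, convolution with a narrow Poisson kernel lets us assume that $\Psi$ is bounded and analytic in a larger half-plane. On $\R$,
\[
\det\Psi=\det Y\cdot\exp\tr\log(Y^*\Psi),
\]
where the logarithm, given by its power series, is bounded and continuous. Thus $\log|\det\Psi|$ is bounded and Lipschitz. The outer factor of $\det\Psi$ therefore has a continuous argument in BMO. The inner factor is then continuous up to $\R$, so its argument is nondecreasing. Hence $\arg\det Y=\pm(\arg\beta-m(\Sigma)x)+\text{const}$ has the required form.

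Finally, $\arg\beta(x)=2\sum_\gamma(\arctan(x-\gamma)+\arctan\gamma)+\text{const}$, and
\[
\arctan t=\frac\pi2\sgn t-\frac t{1+t^2}+O\Big(\frac1{1+t^2}\Big).
\]
So $2\pi n_\Gamma-\arg\beta$ is, up to a bounded term, the harmonic conjugate of the bounded function $2\sum_\gamma(1+(x-\gamma)^2)^{-1}$. It thus belongs to BMO.
\end{proof}

\begin{lemma}\label{pad}
If a separated set $\Lambda$ is of sampling or of interpolation for $\Ba$, then $\pm d_\Lambda=\mu+b$ on $(0,\infty)$, with $\mu$ nondecreasing and $b\in\BMO(\R)$.
\end{lemma}

\begin{proof}
In the case of sampling, take $\delta$ so small that $g=\delta V_{\delta\mathbb Z}^*V_{\delta\mathbb Z}g$ on $PW_\Sigma$. Let $\Gamma=\Lambda\cup\{0,-\delta,-2\delta,\dots\}$. If $g_n\in PW_\Sigma$ were a singular sequence of $V_\Gamma$, this formula would give $\chi_-g_n\to0$. By (\ref{far}), $B_Sg_n\approx g_n$. By Lemma \ref{restr}, this contradicts the sampling inequality.

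In the case of interpolation let $\Gamma=\Lambda$. If $c_n$ were a singular sequence of $PV_\Lambda^*$, then (\ref{far}) would give $B_SV_\Lambda^*c_n\to0$. By Lemma \ref{restr}, this contradicts (\ref{riesz}).

By (F), Proposition \ref{bmo} applies in both cases to a finite modification of $\Gamma$.
\end{proof}

To pass from BMO to $\BMO_o$ we need a trace estimate. Fix a smooth probability density $\phi$ supported in $(1,2)$, and put $\cM_rb=\int\phi(t)b(rt)\,dt$.

\begin{lemma}\label{trace}
Under the hypotheses of Lemma \ref{pad}, $\pm(\cM_{r'}d_\Lambda-\cM_rd_\Lambda)\ge-C$ for all $0<r\le r'$.
\end{lemma}

\begin{proof}
Lommel's integral and the estimate $j^2+j'^2=2/\pi+O(y^{-2})$ give
\[
\frac1y\int_0^yj^2=\frac1\pi-\frac{(j^2)'(y)}{4y}+O(y^{-2}),\qquad y\to\infty .
\]
The left side is $w(y,y)$ for $S=(0,1)$, and it is integrable at $0$. By integration, dilation and additivity in $S$,
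\begin{equation}\label{diag}
\int_0^xw(y,y)\,dy=m(S)x/\pi+O(1).
\end{equation}

On $L^2(S)$ put $T_0g=H_\alpha g$ and $Tg=(H_\alpha g)|_\Lambda$. Let $\varphi_r(x)=\int_{x/r}^\infty\phi$, acting by multiplication, and let $X_r=T_0^*\varphi_rT_0$. By (\ref{diag}),
\[
\cM_rd_\Lambda=\sum_\Lambda\varphi_r(\lambda)-\tr X_r+O(1).
\]
For nonreal $z$, the operator
\[
(\lambda^2-z)^{-1}T-TT_0^*(x^2-z)^{-1}T_0
\]
annihilates $(\mathcal L-z)g$ for every test function $g$ supported in the interior of $S$. A vector orthogonal to all these solves a second order equation on each component of $S$. So the operator has rank at most $2N$, and trace norm at most $4N\|T\|/|\operatorname{Im}z|$. Write $\varphi_r(x)=h(x^2/r^2)$ with a fixed $h\in C_c^\infty(\R)$. The Helffer--Sj\"ostrand formula \cite[Chapter 2]{D} then shows that $\varphi_rT-TX_r$ has trace norm bounded independently of $r$.

Let $T^\dagger$ be the Moore--Penrose inverse of $T$. Put $\varphi=\varphi_{r'}-\varphi_r\ge0$ and $X=X_{r'}-X_r\ge0$. We obtain
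\[
\tr(\varphi\,TT^\dagger)=\tr(X\,T^\dagger T)+O(1).
\]
Both $TT^\dagger$ and $T^\dagger T$ are orthogonal projections. The second is the identity for sampling, and the first for interpolation. Hence $\pm(\sum_\Lambda\varphi(\lambda)-\tr X)\ge-C$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the model given by Proposition \ref{generic}, and apply Proposition \ref{fredholm} and (F).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\pm d_\Lambda=\mu+b$ as in Lemma \ref{pad}, and put $b_0(r)=\cM_rb$. Since $b\in\BMO(\R)$,
\[
\int_0^r|b(x)-b_0(r)|\,dx\le Cr,\qquad |b_0(r')-b_0(r)|\le C(1+|\log(r'/r)|).
\]
So $b-b_0$ has bounded mean oscillation on $(0,\infty)$, and its modulus has bounded means on the intervals $(0,r)$. That is, $b-b_0\in\BMO_o$.

For $y\ge2x$, monotonicity and Lemma \ref{trace} give
\[
\mu(y)-\mu(x)\ge\cM_{y/2}\mu-\cM_x\mu\ge b_0(x)-b_0(y)-C .
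\]
For $x\le y\le2x$ the outer inequality is immediate. Hence $\mu+b_0$ differs by a bounded function from the nondecreasing function $x\mapsto\inf_{y\ge x}(\mu+b_0)(y)$. This proves the two decompositions.

If both hold, the sum of the nondecreasing parts of $d_\Lambda$ and $-d_\Lambda$ is a monotone function in $\BMO_o$, hence bounded. Then each part is bounded, and $d_\Lambda\in\BMO_o$.
\end{proof}

For Theorem \ref{T1} we use the following results on a separated $\Gamma\subset\R$, with densities taken over all intervals of $\R$. If $\Sigma$ is bounded and $\Gamma$ is of sampling for $PW_\Sigma$, then $D^-(\Gamma)\ge m(\Sigma)/2\pi$ \cite{L}. If $m(\Sigma)<\infty$ and $\Gamma$ is of interpolation, then $D^+(\Gamma)\le m(\Sigma)/2\pi$ \cite{NO}. If $\Sigma$ is bounded and equality holds in either case, then $L^2(\Sigma)$ has a Riesz basis of exponentials \cite[Theorem 1.1]{EV}.

\begin{proof}[Proof of Theorem \ref{T1}]
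\textbf{Step 1: separation.} By (\ref{asym}), the map $\lambda\mapsto e_\lambda\in L^2(S)$ is uniformly continuous on $[a,\infty)$ for each $a>0$. As $\lambda\to0$, dominated convergence shows that $e_\lambda\to0$ if $\alpha>-1/2$, and that its distance to the line $\mathbb Cs^{\alpha+1/2}$ tends to $0$ otherwise. So (\ref{riesz}) excludes accumulation at $0$ and forces separation.

\textbf{Step 2: weak limits.} Let $\Gamma$ be a weak limit of $\Lambda-t_n$, where $t_n\to\infty$. If $\Lambda$ is of interpolation, then (\ref{riesz}) and (\ref{kernel}) show that $\Gamma$ is of interpolation for $PW_\Sigma$.

Let $\Lambda$ be of sampling. By passing to subsets we may assume that $S$ is bounded. Take $g\in PW_\Sigma$ with spectrum disjoint from some $[-\delta,\delta]$, and put $g_n=g(\cdot-t_n)$. Applying (\ref{far}) to $S\cap(\delta,\infty)$, we find $f_n\in\Ba$ with $f_n\approx g_n$. Lemma \ref{restr}, with (\ref{sob}) to control the tails, gives
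\[
\|g\|^2\le C\lim_n\sum_\Lambda|g(\lambda-t_n)|^2=C\sum_\Gamma|g(\gamma)|^2,
\]
where $C$ is the sampling constant. Such $g$ are dense, so $\Gamma$ is of sampling for $PW_\Sigma$.

Choose intervals $I_n$ with lengths tending to infinity, on which the density of $\Lambda$ tends to $D^-(\Lambda)$. Average the point masses at $\Lambda-t$ over $t\in I_n$. A limit of these averages is an invariant probability measure of intensity $D^-(\Lambda)$, carried by weak limits of the above kind. By the ergodic theorem, one of them has $D^-(\Gamma)\le D^-(\Lambda)$. In the same way, one has $D^+(\Gamma)\ge D^+(\Lambda)$. The quoted results now prove (i), and show that either equality in (ii) produces a Riesz basis.

\textbf{Step 3: attaining equality.} Let $S$ be bounded and let $\Gamma$ be complete interpolating for $PW_\Sigma$. It has uniform density $m(S)/\pi$. Put
\[
I_k=[t_k,t_k+k],\qquad X=\bigcup_{k\ge1}I_k,\qquad\Gamma_k=t_k+\Gamma,\qquad\Lambda_0=\bigcup_k(\Gamma_k\cap I_k).
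\]
By (\ref{kernel}) we can let $t_k\ge2$ grow so fast that the gaps have length at least one, and that
\[
w(x,y)-\sum_k\chi_{I_k}(x)\kappa(x-y)\chi_{I_k}(y)
\]
lies in $L^2(X\times X)$ and has arbitrarily small norm in $\ell^2(\Lambda_0\times\Lambda_0)$. Then $\Lambda_0$ satisfies (\ref{riesz}), and $D^+(\Lambda_0)=m(S)/\pi$.

Divide $(1,\infty)\setminus X$ into intervals of length between $\delta/2$ and $\delta$. Let $\Lambda$ consist of $\Lambda_0$ and their midpoints. Suppose that restriction to $\Lambda$ has a singular sequence, and let $f$ be a sufficiently late term. Below, $C$ does not depend on $\delta$. By Lemma \ref{restr}, Poincar\'e's inequality and the compactness of $\chi_{(0,1)}B_S$, we have $\|f-\chi_Xf\|\le C\delta$. Put $f^k=\chi_{I_k}f$ and $h^k=f^k-Pf^k$. The choice of $t_k$ gives
\[
\sum_k\|h^k\|^2=\|(I-B_S)\chi_Xf\|^2+o(1)\le C\delta^2 .
\]
On $I_k$ and on each complementary half-line, the $H^1$ norm of $h^k$ is at most $C\|f\|_{H^1(I_k)}$. So (\ref{sob}) gives $\sum_k\sum_{\Gamma_k}|h^k|^2\le C\delta$. Therefore
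\[
1-C\delta^2\le\sum_k\|Pf^k\|^2\le C\sum_k\sum_{\Gamma_k}|Pf^k|^2\le C\sum_{\Lambda_0}|f|^2+C\delta,
\]
which is impossible for small $\delta$. By (F), adding finitely many points to $\Lambda$ gives a set of sampling. Its lower density is $m(S)/\pi$, and (ii) is proved.

\textbf{Step 4: a set with strict inequalities.} Let $Y\subset(1,2)$ be a Cantor set that is linearly independent over $\mathbb Q$ \cite{My}. Colour its bounded gaps black and white by alternate generations, so that every point of $Y$ is a limit of gaps of each colour. Let $S$ be the union of the black gaps. Then $\partial\Sigma=Y\cup(-Y)$, and $Y\cap(\partial\Sigma-s)$ is finite for $s\ne0$.

Suppose that $L^2(\Sigma)$ has a Riesz basis of exponentials, and take a model as in Section 3.1. Let $\sigma$ be a finite measure of maximal spectral type for its flow, and let $\nu$ be a nonatomic probability measure on $Y$. By Fubini's theorem,
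\[
\int\sigma\big((\partial\Sigma-y)\setminus\{0\}\big)\,d\nu(y)=\int_{s\ne0}\nu(\partial\Sigma-s)\,d\sigma(s)=0 .
\]
Fix $y\in Y$ at which the left integrand vanishes. Apply Lemma \ref{stat} with $\phi_n$ supported in white gaps tending to $y$, and then in black gaps tending to $y$. It shows that $V$ maps both $\cH(\Sigma-y)$ and $\cH(\Sigma-y)\oplus\mathbb C1$ isomorphically onto $\cK$. This is impossible, so (iii) follows from (ii).
\end{proof}

We close with the remark on $\BMO_o$ announced in the introduction. Take $\alpha=1/2$ and $S=(0,\pi)$, and let $b\in\BMO(\R)$ be real, odd and Lipschitz. For small $\epsilon$ put $\Gamma=\{x:x+\epsilon b(x)\in\mathbb Z\}$. Then $n_\Gamma(x)-x$ equals $\epsilon b$ plus a sawtooth function, whose Poisson integral at height $y$ is constant up to $O(\epsilon+1/y)$. By Fefferman's decomposition of $b$, for small $\epsilon$ and large $y$ the Poisson integral of $n_\Gamma(x)-x$ has the form $c+\widetilde{v_1}+v_2$, with $v_1$ bounded and $\|v_2\|_\infty<1/4$. This is the criterion of \cite{HNP} for $\Gamma$ to be complete interpolating for $PW_{(-\pi,\pi)}$. Restricting to odd functions, $\Lambda=\Gamma\cap(0,\infty)$ is complete interpolating for $\mathcal B_{1/2}(S)$, and $d_\Lambda=\epsilon b+O(1)$. So every real Lipschitz element of $\BMO_o$ occurs in Theorem \ref{T2}, up to a constant factor and a bounded error.

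\end{document}
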